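\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Ldiv}{\mathscr{L}_\mathrm{div}}
\newcommand{\Lthetapdiv}{\mathscr{L}_{\theta,p,\mathrm{div}}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\FrobVF}{\mathrm{FrobVF}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Gal}{\mathrm{Gal}}
\numberwithin{equation}{section}

\begin{document}
\title[QE for Frobenius valued fields]{A short proof of quantifier elimination for Frobenius valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong proved that the theory of non-trivially valued Frobenius fields of a given characteristic and exponent of imperfection eliminates quantifiers, once the language of valued fields is expanded by splitting coefficients, relative $p$-coordinate functions and predicates recording the finite Galois groups. We give a short proof of the full theorem. It treats one finite Galois extension at a time, and it assumes neither Koll\'ar's density theorem nor the embedding and elimination theorems for pure pseudo-algebraically closed fields.
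\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Pseudo-algebraically closed (PAC) fields entered model theory with Ax's work \cite{Ax} on finite fields. Their elementary theories are governed by their absolute Galois groups, the link being the Embedding Lemma of Jarden and Kiehne \cite{JK}. Frobenius fields are a class of PAC fields for which the finite quotients of this group carry all the Galois theoretic information that is needed; elimination theorems for them go back to \cite{CDM} and \cite{FHJ}. The standard reference for the subject is \cite{FJ}.

The model theory of valued PAC fields has been built on Koll\'ar's theorem \cite{Kollar} that the rational points of a geometrically integral variety over such a field are dense among its algebraic points. Using it, Hong \cite{Hong} proved quantifier elimination for non-trivially valued Frobenius fields. Geyer and Jarden \cite{GJ} treat the $\omega$-free fields of infinite exponent of imperfection. Montenegro and Rideau-Kikuchi \cite{MR} extend the density theorem to several valuations and describe the types in the perfect bounded case. The only proof of the full theorem that we know of is Hong's. Besides the density theorem, it uses the proof of a specialization theorem preserving $p$-independence \cite[Proposition 11.4.1]{FJ}, the proof of the Embedding Lemma, and an epimorphism of absolute Galois groups constructed in \cite{CDM}.

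This article proves Hong's theorem (Theorem \ref{main}) without assuming any of these four results. We quote only textbook facts, the deepest being Robinson's model completeness theorem and the theorems of Riemann and Hurwitz on curves. There are three simplifications. First, compactness is applied before any Galois theory. This leaves a single finite embedding problem, which is solvable by the definition of a Frobenius field. Second, to keep elements $b_i$ $p$-independent, we adjoin $p$-th roots of $b_i-c_i$, where the $c_i$ are $p$-independent in the target field. Any embedding of the resulting field then does the job, so no specialization theorem is needed. Third, the form of Koll\'ar's theorem that we need (Lemma \ref{ec}) has a short algebraic proof. On a curve, we choose a function with simple rational poles that \emph{vanishes at the point to be approximated}. It then suffices to make this one function infinitesimal and to conjugate valuations.

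Several of the devices are borrowed. Lemma \ref{ec} itself is known; see \cite{Kollar, GJ, Hong, MR}. Forcing one of two values to be small by prescribing their product is Prestel's trick (see \cite[Proposition 11.5.3]{FJ}), which is applied to curves in \cite{Kollar} and \cite{MR}. Functions with simple rational poles are also used in the approximation theorem of \cite{MR}. The fixed field in Section \ref{section-embedding} comes from the classical field crossing argument (see \cite{JK}, \cite{FHJ} and \cite[Section 24.1]{FJ}), and the adjunction of $p$-th roots is an additive variant of a step in the proof of \cite[Proposition 11.4.1]{FJ}. The first step in the proof of Theorem \ref{main} is a condensed form of Hong's.

\section{Preliminaries}

This section fixes the notation and lists the results that we quote.

\subsection{Field extensions}

The characteristic is denoted by $p$; statements about $p$-bases and $p$-th powers are to be ignored when $p=0$. We write $K^\alg$, $K^\sep$ and $\Gal(K)$ for the algebraic closure, the separable closure and the absolute Galois group of $K$.

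\begin{definition}
An extension $K/F$ is {\bf regular} if $K\otimes_F F^\alg$ is a field. Elements $b_1,\ldots,b_n$ are {\bf $p$-independent} in $K$ if $[K^p(b_1,\ldots,b_n):K^p]=p^n$, or equivalently if $K[Y_1,\ldots,Y_n]/(Y_i^p-b_i)_{i\leq n}$ is a field. A {\bf $p$-basis} is a maximal set all of whose finite subsets are $p$-independent. Its size, taken in $\omega\cup\{\infty\}$, is the {\bf exponent of imperfection} of $K$. This exponent is $0$ if $p=0$.
\end{definition}

\begin{fact}[see Sections 2.5--2.8 of \cite{FJ} and \S26 of \cite{Matsumura}]\label{fields}\leavevmode
\begin{enumerate}
\item $K/F$ is regular if and only if it is separable and $F$ is relatively algebraically closed in $K$. A finitely generated extension is separable if and only if it has a separating transcendence basis.
\item If $K/L$ is regular and $F/L$ is any extension, then $K\otimes_LF$ is a domain whose fraction field is regular over $F$.
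\item $K/F$ is separable if and only if some (equivalently, every) $p$-basis of $F$ is $p$-independent in $K$. A $p$-basis stays a $p$-basis in a separable algebraic extension. In particular, if $K/F$ is separable, then $K$ is regular over $K\cap F^\alg$.
\item Any map from a $p$-basis of $K$ to $K$ extends to a derivation of $K$. If $K$ has derivations $\partial_i$ with $\partial_ib_j=\delta_{ij}$, then the $b_j$ are $p$-independent in $K$. Derivations extend to separable algebraic extensions.
\end{enumerate}
\end{fact}

\begin{fact}[Sections 1.4 and 3.5 of \cite{Stichtenoth}]\label{curves}\leavevmode
\begin{enumerate}
\item Suppose that $K/F$ is a regular function field of one variable. The pole divisor of any $u\in K\setminus F$ has degree $[K:F(u)]$. For every divisor $\Delta$ of large enough degree, there is $u\in K^\times$ with $\mathrm{div}(u)+\Delta\geq0$.
\item Suppose that $k$ is algebraically closed. A finite separable extension of the rational function field $k(u)$ has finitely many branch points in $k\cup\{\infty\}$, and it has at least one unless it equals $k(u)$.
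\end{enumerate}
\end{fact}

\subsection{Valued fields}

A valued field is a field with a distinguished valuation ring. We write $v$ for the valuation map when the ring is clear from the context.

\begin{fact}[Chevalley; Section 3.1 of \cite{EP} and VII, \S3 of \cite{Lang}]\label{chevalley}
If $R$ is a subring of a field $K$ and $\mathfrak p$ is a prime ideal of $R$, then $K$ has a valuation ring containing $R$ whose maximal ideal meets $R$ in $\mathfrak p$. Valuations extend to arbitrary field extensions, and a homomorphism from $R$ to an algebraically closed field $k$ extends to a place $K\to k\cup\{\infty\}$.
\end{fact}

\begin{fact}[Theorem 3.2.15 of \cite{EP}]\label{conjugation}
If $N/K$ is a normal algebraic extension, then $\mathrm{Aut}(N/K)$ acts transitively on the extensions to $N$ of any valuation ring of $K$.
\end{fact}

\subsection{Pseudo-algebraically closed fields}

\begin{definition}
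A field $F$ is {\bf PAC} if $X(F)\neq\emptyset$ for all geometrically integral $F$-varieties $X$.
\end{definition}

Applying the definition to open subvarieties shows that $X(F)$ is Zariski dense in $X$. In particular, a regular function field of one variable over a PAC field has infinitely many prime divisors of degree one, given by the rational points of a smooth affine model.

\begin{fact}[Section 11.3 of \cite{FJ}]\label{pac}
The PAC fields form an elementary class. A PAC field is existentially closed, in the language of rings, in each of its regular extensions.
\end{fact}

\subsection{Languages and theories}

\begin{definition}[see \cite{Hong}]
The language $\Ldiv$ consists of $+,-,\times,0,1$ and a predicate $x\mid y$ for $v(x)\leq v(y)$. The language $\Lthetapdiv$ has two further families of function symbols.
\begin{enumerate}
\item The {\bf maximal splitting factor} of a non-zero polynomial $f=\sum_{i\leq n}a_iX^i$ over $K$ is its monic divisor of largest degree that is a product of linear factors over $K$. The {\bf splitting coefficient} $\theta_{n,i}(a_0,\ldots,a_n)$ is the coefficient of $X^i$ in that divisor. We set it to $0$ when $f=0$.
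\item For $p>0$ and $n\geq0$, the {\bf relative $p$-coordinate functions} $\lambda_{n,i}$ are defined by
$$x=\sum_{i\in\{0,\ldots,p-1\}^n}\lambda_{n,i}(x;y_1,\ldots,y_n)^p\,y_1^{i_1}\cdots y_n^{i_n}$$
if $y_1,\ldots,y_n$ are $p$-independent in $K$ and $x\in K^p(y_1,\ldots,y_n)$. They are $0$ otherwise.
\end{enumerate}
\end{definition}

\begin{convention}
For a valued field $F$, the symbol $F^*$ always denotes an $\Ldiv$-elementary extension of $F$. A \emph{field embedding} need not respect the valuations.
\end{convention}

\begin{fact}[Proposition 4.3.28 of \cite{Marker}]\label{criterion}
A theory in a language with a constant symbol has quantifier elimination if, for all models $E$ and $F$ with $F$ $|E|^+$-saturated, every embedding of a substructure of $E$ into $F$ extends to an embedding of $E$ into $F$.
\end{fact}

\begin{fact}[Robinson \cite{Robinson}]\label{robinson}
The $\Ldiv$-theory of algebraically closed non-trivially valued fields is model complete.
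\end{fact}

\section{Some lemmas}

The aim of this section is to add the valuation to Fact \ref{pac}. The first lemma and its proof are standard.

\begin{lemma}\label{amalgam}
Suppose that $(K_1,V_1)$ and $(K_2,V_2)$ are valued extensions of $(L,V)$, and that $K_1$ and $K_2$ are linearly disjoint over $L$ inside a field $K$. Then some valuation ring of $K$ extends both $V_1$ and $V_2$.
\end{lemma}

\begin{proof}
Torsion-free $V$-modules are flat, so $R=V_1\otimes_VV_2$ is a subring of $K_1\otimes_LK_2\subseteq K$. It maps onto the tensor product of the residue fields of $V_1$ and $V_2$ over that of $V$, which is a non-zero ring. Hence some prime ideal of $R$ contains the maximal ideals of both $V_i$. By Fact \ref{chevalley}, some valuation ring $W$ of $K$ dominates both $V_i$, and then $W\cap K_i=V_i$.
\end{proof}

Call a non-zero element $u$ of a valued extension of $F$ {\bf infinitesimal} over $F$ if $v(u)>v(c)$ for all $c\in F^\times$. This condition determines the valuation ring of $F(u)$. Indeed, a non-zero polynomial in $u$ has the value of its term of lowest degree, and for $c\in F^\times$ and $i\neq 0$ the value of $cu^i$ has the sign of $i$.

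\begin{lemma}\label{infinitesimal}
Suppose that $F$ is a non-trivially valued PAC field and that $N$ is a finite Galois extension of the rational function field $F(u)$ with $N\subseteq F((1/u))$. Then there is a field embedding $\sigma$ of $N$ over $F$ into some $F^*$ such that $\sigma(u)$ is infinitesimal over $F$.
\end{lemma}

\begin{proof}
By compactness, applied to the elementary diagram of the valued field $F$ and the diagram of the field $N$, it is enough to achieve $v(\sigma(u))>v(c)$ for one given $c\in F^\times$.

Put $k=F^\alg$ and $n=[N:F(u)]$. Inside $k((1/u))$, the fields $F((1/u))$ and $k$ are linearly disjoint over $F$. So $Nk/k(u)$ is Galois of degree $n$ and unramified over $\infty$. Let $S\subseteq k$ be its finite set of branch points. As $v$ is non-trivial, we can choose $s\in F^\times$ with $v(s)>2v(c)$ which is not of the form $bb'$ with $b,b'\in S$.

Let $\tau$ be a $k$-automorphism of $(Nk)^\alg$ with $\tau(u)=s/u$. The branch points of $\tau(N)k/k(u)$ are the points $s/b$ for $b\in S$, where $s/0=\infty$, and none of them is in $S$. Thus $Nk\cap\tau(N)k=k(u)$ by Fact \ref{curves}(2). Both extensions are Galois, so the compositum $M=N\tau(N)$ satisfies
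$$[Mk:k(u)]=n^2\geq[M:F(u)].$$
The surjection $M\otimes_Fk\to Mk$ of $k(u)$-vector spaces is therefore bijective, that is, $M/F$ is regular.

By Fact \ref{pac} and compactness, there is a field embedding $\iota$ of $M$ over $F$ into some $F^*$. Since $\iota(u)\cdot\iota(\tau(u))=s$, one of the two factors has value greater than $v(c)$. Take $\sigma=\iota|_N$ or $\sigma=\iota\circ\tau|_N$ accordingly.
\end{proof}

\begin{lemma}\label{ec}
Suppose that $F$ is a non-trivially valued PAC field and that $K$ is a valued extension with $K/F$ regular. Then $K$ has an $\Ldiv$-embedding over $F$ into some $F^*$.
\end{lemma}

\begin{proof}
By compactness, it is enough to show that if a finite tuple $x$ from $K$ satisfies a quantifier-free $\Ldiv$-formula $\varphi$ over $F$, then $\varphi$ has a solution in $F$. We may assume that $K=F(x)$. We use induction on the transcendence degree $r$ of $K/F$, for all $F$ at once. If $r=0$, then $K=F$.

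\smallskip
\emph{The case $r=1$.} We begin by changing the valuation of $K$. Write the atomic subformulas of $\varphi$ as $f=0$ or $f\mid g$, with $f$ and $g$ polynomials over $F$. Extend the valuation to $K^\alg$, and let $V$ be the induced valuation ring of $F^\alg$. By Fact \ref{robinson}, $\varphi$ has a solution $a$ in $F^\alg$ which is a zero of the (finitely generated) ideal of $x$ over $F$, and such that $f(a)\neq0$ whenever $f$ occurs in $\varphi$ and $f(x)\neq0$. Extend the $F$-homomorphism $x\mapsto a$ to a place $\pi:K\to F^\alg\cup\{\infty\}$.

The valuation ring $W=\pi^{-1}(V)$ of $K$ extends that of $F$. For $f,g$ occurring in $\varphi$, we have $f(x)=0$ if and only if $f(a)=0$, and otherwise $\pi(g(x)/f(x))=g(a)/f(a)$. So each atomic subformula of $\varphi$ has the same truth value at $x$ in $(K,W)$ as at $a$, and $x$ satisfies $\varphi$ in $(K,W)$. It is therefore enough to embed $(K,W)$ over $F$ into some $F^*$.

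Let $P$ be the prime divisor of $K/F$ given by $\pi$. Take distinct prime divisors $P_1,\ldots,P_n\neq P$ of degree one, with $n$ large. By Fact \ref{curves}(1), there is $u\in K^\times$ with
$$\mathrm{div}(u)\geq P-P_1-\cdots-P_n.$$
As $\pi(u)=0$, the element $u$ is non-constant and is infinitesimal over $F$ with respect to $W$. Its poles are simple and of degree one, so there are exactly $[K:F(u)]$ of them. The expansions at these poles give $[K:F(u)]$ distinct $F(u)$-embeddings $K\to F((1/u))$. Hence $K/F(u)$ is separable, and its Galois closure $N$ embeds over $F(u)$ into $F((1/u))$.

Take $\sigma:N\to F^*$ as in Lemma \ref{infinitesimal}. Let $W_1$ be an extension of $W$ to $N$, and let $W_2$ be the preimage under $\sigma$ of the valuation ring of $F^*$. Both extend the valuation ring of $F$ and make $u$ infinitesimal, so they agree on $F(u)$. By Fact \ref{conjugation}, $\rho(W_1)=W_2$ for some $\rho\in\Gal(N/F(u))$. Then $\sigma\circ\rho$ embeds $(K,W)$ into $F^*$ over $F$.

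\smallskip
\emph{The case $r>1$.} Let $t_1,\ldots,t_r$ be a separating transcendence basis of $K/F$, and let $L$ be the relative algebraic closure of $F(t_1,\ldots,t_{r-1})$ in $K$. Both $L/F$ and $K/L$ are regular by Fact \ref{fields}(1). By induction, we may regard $L$ as a valued subfield of some $F^*$. The field $\Frac(K\otimes_LF^*)$ is regular of transcendence degree one over the PAC field $F^*$. By Lemma \ref{amalgam}, it has a valuation extending those of $K$ and $F^*$. By the case $r=1$, the formula $\varphi$ has a solution in $F^*$, and hence in $F$.
\end{proof}

\section{A finite embedding lemma}\label{section-embedding}

The next lemma takes the place of the Valuation Theoretic Embedding Lemma of \cite{Hong}. It controls only one finite Galois extension and finitely many $p$-independent elements.

\begin{lemma}\label{embedding}
Suppose that $E$ and $F$ are valued extensions of a valued field $L$, where $E/L$ is regular and $F$ is PAC and non-trivially valued. Suppose that we are given:
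\begin{enumerate}
\item finite Galois extensions $E'/E$ and $F'/F$ with the same group $G$, and a $G$-equivariant $L$-embedding of $L'=E'\cap L^\alg$ into $F'$;
\item elements $b_1,\ldots,b_n\in E$ and $c_1,\ldots,c_n\in F$, and derivations $\partial_i$ of $E$ vanishing on $L$ with $\partial_ib_j=\delta_{ij}$, where $n=0$ if $p=0$.
\end{enumerate}
Then $E$ has an $\Ldiv$-embedding over $L$ into some $F^*$, under which $F^*\otimes_EE'$ is a field and each $b_i-c_i$ is a $p$-th power in $F^*$.
\end{lemma}

\begin{proof}
Regard $L'$ as a subfield of $F'\subseteq F^\alg$. Since $E'/L$ is separable, $E'/L'$ is regular, and we can form the field
$$\Omega=\Frac(E'\otimes_{L'}F^\alg).$$
The field $E\otimes_LL'$ embeds into $E'$. Tensoring with $F^\alg$ over $L'$ shows that $E$ and $F^\alg$ are linearly disjoint over $L$ in $\Omega$.

By equivariance, $G$ acts diagonally on $E'\otimes_{L'}F'$, and so on its fraction field $E'F'\subseteq\Omega$. Let $D$ be the fixed field; it contains $E$ and $F$. The group $G=\Gal(E'F'/D)$ acts faithfully on each of $E'$ and $F'$, so $DE'=E'F'=DF'$. Comparing degrees, we get isomorphisms of $D$-algebras
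\begin{equation}\label{crossing}
D\otimes_EE'\cong E'F'\cong D\otimes_FF'.
\end{equation}
As $E'F'/F'$ is regular by Fact \ref{fields}(2), it follows that
$$D\otimes_FF^\alg\cong E'F'\otimes_{F'}F^\alg\cong\Omega.$$

The $\partial_i$ extend $F^\alg$-linearly to $E\otimes_LF^\alg$, then to its fraction field, and then to the separable algebraic extension $\Omega$. So $b_1,\ldots,b_n$ are $p$-independent in $\Omega$. Put
$$K=D[Z_1,\ldots,Z_n]/(Z_i^p-b_i+c_i)_{i\leq n}.$$
The substitution $Y_i=Z_i+c_i^{1/p}$ gives
$$K\otimes_FF^\alg\cong\Omega[Y_1,\ldots,Y_n]/(Y_i^p-b_i)_{i\leq n},$$
which is a field. Thus $K$ is a domain, hence a field as it is finite over $D$, and $K/F$ is regular.

By Lemma \ref{amalgam}, $K$ has a valuation extending those of $E$ and $F$. By Lemma \ref{ec}, we may regard $K$ as a valued subfield of some $F^*$. Each $b_i-c_i$ is a $p$-th power there. Tensoring \eqref{crossing} with $F^*$ over $D$ gives $F^*\otimes_EE'\cong F^*\otimes_FF'$. This is a field, because irreducible polynomials over $F$ stay irreducible over an elementary extension.
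\end{proof}

\section{Quantifier elimination}

\begin{definition}[Definitions 24.1.2 and 24.1.3 of \cite{FJ}]\label{frobenius}
A PAC field $F$ is a {\bf Frobenius field} if $\Gal(F)$ has the {\bf Embedding Property}: whenever $G$ is a finite quotient of $\Gal(F)$ and $\alpha:G\to H$, $\zeta:\Gal(F)\to H$ are epimorphisms, there is an epimorphism $\gamma:\Gal(F)\to G$ with $\alpha\circ\gamma=\zeta$. All homomorphisms are continuous.
\end{definition}

\begin{definition}[see \cite{CDM} and \cite{Hong}]
For each isomorphism type $G$ of finite groups, $I_G$ is a $0$-place predicate, which holds in a field exactly when that field has a Galois extension with group $G$.
\end{definition}

\subsection{$\FrobVF_{p^d}$}

\begin{theorem}[Hong \cite{Hong}]\label{main}
Let $p$ be $0$ or a prime, and let $d\in\omega\cup\{\infty\}$. The theory $\FrobVF_{p^d}$ of non-trivially valued Frobenius fields of characteristic $p$ and exponent of imperfection $d$ eliminates quantifiers in the language $\Lthetapdiv\cup\{I_G\}_G$.
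\end{theorem}

\begin{proof}
Let $E$ and $F$ be models with a common substructure $A$, where $F$ is $|E|^+$-saturated. By Fact \ref{criterion}, we have to embed $E$ into $F$ over $A$. The two models agree on the predicates $I_G$, so $\Gal(E)$ and $\Gal(F)$ have the same finite quotients.

\smallskip
\emph{Step 1: passing to a regular base.} The ring $A$ is a field, as $\theta_{1,0}(1,a)=a^{-1}$ for $a\neq0$. If $y_1,\ldots,y_n\in A$ are $p$-independent in $E$ and $x\in A\cap E^p(y_1,\ldots,y_n)$, then $x\in A^p(y_1,\ldots,y_n)$, because $A$ is closed under the $\lambda_{n,i}$. By induction on their length, $p$-independent tuples of $A$ stay $p$-independent in $E$. So $E/A$ is separable, and likewise $F/A$.

The maximal splitting factor of a monic irreducible $f\in A[X]$ is the same over $E$ as over $F$, and it lies in $A[X]$. It is therefore $1$ or $f$. Consequently $E\cap A^\alg$ and $F\cap A^\alg$ are splitting fields over $A$ of the same set of polynomials. They are thus isomorphic normal extensions of $A$, and by Fact \ref{conjugation} the isomorphism can be chosen to respect the valuations. We identify them and call this valued field $L$. By Fact \ref{fields}(3), $E/L$ and $F/L$ are regular.

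\smallskip
\emph{Step 2: the conditions to be met.} Choose a $p$-basis $B_0$ of $L$ and extend it to a $p$-basis $B$ of $E$. We look for a map $\Phi:E\to F$ such that:
\begin{enumerate}
\item[(a)] $\Phi$ is an $\Ldiv$-embedding over $L$;
\item[(b)] $\Phi(f)$ is irreducible over $F$ for every monic separable irreducible $f\in E[X]$;
\item[(c)] $\Phi(B)$ is $p$-independent in $F$.
\end{enumerate}
Such a map is an embedding in the whole language. Indeed, $F/\Phi(E)$ is separable by (c), so a tuple from $\Phi(E)$ is $p$-independent in $\Phi(E)$ if and only if it is so in $F$. Applied to the tuples $y$ and $(y,x)$, this shows that the same case of the definition of $\lambda_{n,i}(x;y)$ applies in both fields; the values agree by uniqueness of coordinates. By separability and (b), $\Phi(E)$ is relatively algebraically closed in $F$, so $\Phi$ also preserves the $\theta_{n,i}$.

Conditions (a)--(c) are expressed by a set of $\Ldiv$-formulas over $L$ in the $|E|$ unknowns $\Phi(e)$, $e\in E$. By saturation, it is enough to satisfy each finite subset in some $F^*$. So we fix monic separable irreducible $f_1,\ldots,f_m\in E[X]$ and distinct $b_1,\ldots,b_n\in B\setminus B_0$. We need an $\Ldiv$-embedding $E\to F^*$ over $L$ that keeps the $f_j$ irreducible and keeps $B_0\cup\{b_1,\ldots,b_n\}$ $p$-independent.

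\smallskip
\emph{Step 3: meeting finitely many conditions.} Let $E'$ be the splitting field of $f_1\cdots f_m$ over $E$, and put $G=\Gal(E'/E)$ and $L'=E'\cap L^\alg$. The group $G$ acts on $L'$ with fixed field $L$, so $L'/L$ is finite Galois and the restriction $\alpha:G\to\Gal(L'/L)$ is onto. Embed $L'$ into $F^\sep$ over $L$. The restriction $\zeta:\Gal(F)\to\Gal(L'/L)$ is onto, as $F/L$ is regular. Since $G$ is a quotient of $\Gal(F)$, Definition \ref{frobenius} gives an epimorphism $\gamma:\Gal(F)\to G$ with $\alpha\circ\gamma=\zeta$. The fixed field $F'$ of $\ker\gamma$ is Galois over $F$ with group $G$. It contains $L'$, and the two actions of $G$ on $L'$ agree.

Next, $B_0$ is $p$-independent in $F$, and it can be enlarged by $n$ elements $c_1,\ldots,c_n\in F$ to a $p$-independent set. For finite $d$ this holds because $|B_0|+n\leq d$, and for $d=\infty$ it holds by saturation. Let $\partial_i$ be the derivation of $E$ sending $b_i$ to $1$ and the rest of $B$ to $0$. It vanishes on $L=L^p(B_0)$.

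Embed $E$ into some $F^*$ by Lemma \ref{embedding}. Each ring $F^*[X]/(f_j)$ embeds into the field $F^*\otimes_EE'$, so $f_j$ is irreducible over $F^*$. The set $B_0\cup\{c_1,\ldots,c_n\}$ is $p$-independent in the elementary extension $F^*$. Adding $p$-th powers to its members does not affect this, so $B_0\cup\{b_1,\ldots,b_n\}$ is $p$-independent in $F^*$ too.
\end{proof}

\subsection{Fixing the finite Galois groups}

As in \cite{Hong}, the predicates $I_G$ can be dropped when the theory decides them.

\begin{corollary}
Fix $p$, $d$ and a profinite group $\Gamma$. The theory of those models of $\FrobVF_{p^d}$ whose absolute Galois group has the same finite quotients as $\Gamma$ eliminates quantifiers in $\Lthetapdiv$.
\end{corollary}

\begin{proof}
In this theory each $I_G$ is equivalent to $0=0$ or to $0=1$. Now apply Theorem \ref{main}.
\end{proof}

Taking $\Gamma$ free profinite of finite rank $e$, or of rank $\aleph_0$, gives the results of \cite{Hong} on $e$-free and $\omega$-free non-trivially valued PAC fields.

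\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. (2) \textbf{88} (1968), 239--271.

\bibitem{CDM} G. Cherlin, L. van den Dries and A. Macintyre, \emph{The elementary theory of regularly closed fields}, unpublished manuscript.

\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{FHJ} M. Fried, D. Haran and M. Jarden, \emph{Galois stratification over Frobenius fields}, Adv. Math. \textbf{51} (1984), 1--35.

\bibitem{FJ} M. D. Fried and M. Jarden, \emph{Field Arithmetic}, third edition, Springer, 2008.

\bibitem{GJ} W.-D. Geyer and M. Jarden, \emph{Model completeness of valued PAC fields}, \url{https://www.tau.ac.il/~jarden/Articles/paper102.pdf}.

\bibitem{Hong} J. Hong, \emph{Quantifier elimination on some pseudo-algebraically closed valued fields}, arXiv:1801.00226.

\bibitem{JK} M. Jarden and U. Kiehne, \emph{The elementary theory of algebraic fields of finite corank}, Invent. Math. \textbf{30} (1975), 275--294.

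\bibitem{Kollar} J. Koll\'ar, \emph{Algebraic varieties over PAC fields}, Israel J. Math. \textbf{161} (2007), 89--101.

\bibitem{Lang} S. Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{Marker} D. Marker, \emph{Model Theory: An Introduction}, Springer, 2002.

\bibitem{Matsumura} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{MR} S. Montenegro and S. Rideau-Kikuchi, \emph{Pseudo $T$-closed fields}, arXiv:2304.10433.

\bibitem{Robinson} A. Robinson, \emph{Complete Theories}, North-Holland, 1956.

\bibitem{Stichtenoth} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, second edition, Springer, 2009.

\end{thebibliography}

\end{document}
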